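\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\title{Lower bounds for incidences via a positive kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Pohoata and Zakharov proved that a set of point-line pairs satisfying a two-parameter Frostman condition has almost as many incidences at scale $\delta$ as a random set. We give a short, self-contained proof of their theorem, with polynomial dependence on the Frostman constant. The new step is that a suitably weighted incidence kernel is positive semidefinite. This replaces the uniformization, branching functions and compactness arguments of the original proof.

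We also recover the bound $n^{-2/3+o(1)}$ for the minimal distance problem and the bound $n^{-7/6+o(1)}$ for Heilbronn's triangle problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A point $p$ and a line $\ell$ in the plane are \emph{incident at scale $\delta$} if $d(p,\ell)<\delta$. Incidence theorems in the tradition of Szemer\'edi and Trotter \cite{ST} bound the number of incidences from above. A bound from below needs a hypothesis that stops the points and the lines from occupying different regions. Cohen, Pohoata and Zakharov \cite{CPZ} found one: the points and lines come in pairs, each line passing through its own point, and the pairs do not concentrate in rectangles of any shape.

This paper gives a short proof of their main theorem, which is Theorem~\ref{thm:cpz} below, through a quantitative strengthening, Theorem~\ref{thm:main}. We begin with the consequences, which are easier to state.

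\begin{theorem}[{\cite[Corollary 1.2]{CPZ}}]\label{thm:distance}
Let $\eps>0$ and $n\ge2$. If $p_1,\dots,p_n\in[0,1]^2$ and $\ell_1,\dots,\ell_n$ are lines with $p_j\in\ell_j$, then $\min_{j\ne k}d(p_j,\ell_k)\lesssim_\eps n^{-2/3+\eps}$.
\end{theorem}

Pohoata \cite{Poh} has shown that the exponent $2/3$ is sharp. The next result allows many lines through each point.

\begin{theorem}\label{thm:families}
Let $s\in[0,1]$, $\delta\in(0,1]$, $K\ge1$ and $\eps>0$. Let $p_1,\dots,p_n\in[0,1]^2$, and let $\mc L_j$ be a nonempty finite set of lines through $p_j$. Suppose that for each $j$ and each $w\in[\delta,1]$, at most $Kw^s|\mc L_j|$ lines of $\mc L_j$ have their direction in any one arc of length $w$. If $d(p_j,\ell)\ge\delta$ whenever $\ell\in\mc L_k$ and $j\ne k$, then
\[
n\lesssim_{s,\eps}K\delta^{-(3-s)/2-\eps}.
\]
\end{theorem}

Taking $n=\delta^{-t}$ with $2t+s>3$, and $K$ a small power of $1/\delta$, gives \cite[Theorem 1.4]{CPZ}. Taking $s=0$, $K=1$ and $\delta=\frac12\min_{j\ne k}d(p_j,\ell_k)$ gives Theorem~\ref{thm:distance}.

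\subsection{Heilbronn's triangle problem}
Heilbronn asked how large the smallest triangle spanned by $n$ points in the unit square can be. Roth \cite{Roth} obtained the first power saving over the trivial bound $O(1/n)$. Koml\'os, Pintz and Szemer\'edi \cite{KPS} reached $n^{-8/7+o(1)}$, and this was first improved in \cite{CPZ23}. The current record and its deduction from Theorem~\ref{thm:distance} are from \cite{CPZ}.

\begin{cor}
Any $n\ge8$ points in $[0,1]^2$ span a triangle of area $\lesssim_\eps n^{-7/6+\eps}$.
\end{cor}

\begin{proof}
By the pigeonhole principle we can greedily remove $\lfloor n/4\rfloor$ disjoint pairs $\{p_j,q_j\}$ with $|p_j-q_j|\lesssim n^{-1/2}$. Apply Theorem~\ref{thm:distance} to the points $p_j$ and the lines $p_jq_j$. For some $j\ne k$, the triangle $p_kq_kp_j$ has base $\lesssim n^{-1/2}$ and height $\lesssim_\eps n^{-2/3+\eps}$.
\end{proof}

\subsection{The Frostman condition and the incidence lower bound}
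Following \cite{CPZ}, we let $\omega=(a,b,c)\in\R^3$ stand for the point $p_\omega=(a,b)$ together with the line $\ell_\omega$ through it of slope $c$. Put $\Omega=[-1,1]^3$ and
\[
D(\omega,\omega')=b'-b-c(a'-a).
\]
This is the signed height of $p_{\omega'}$ above $\ell_\omega$, so $d(p_{\omega'},\ell_\omega)\le|D(\omega,\omega')|$. The $u\times uw\times w$ \emph{rectangle} centered at $\omega_0=(a_0,b_0,c_0)\in\R^3$ is
\[
\mb R_{u,w}(\omega_0)=\{\omega\in\R^3:\ |a-a_0|\le u,\ \ |D(\omega_0,\omega)|\le uw,\ \ |c-c_0|\le w\}.
\]
We call a finite Borel measure $\mu$ on $\Omega$ \emph{$(\delta,\alpha,\beta,C)$-Frostman} if
\begin{equation}\label{eq:frostman}
\mu(\mb R_{u,w}(\omega_0))\le Cu^\alpha w^\beta
\qquad\text{for all $\omega_0\in\R^3$ and $u,w\in(0,1]$ with $uw\ge\delta$.}
\end{equation}
Since $\Omega=\mb R_{1,1}(0)$, this implies $\mu(\Omega)\le C$. A \emph{$(\delta,\alpha,\beta,C)$-set} is a $\delta$-separated set $\mb X\subset\Omega$ whose uniform probability measure satisfies \eqref{eq:frostman}. The incidence count used in \cite{CPZ} is
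\[
I(\delta;\mb X)=\sum_{\omega,\omega'\in\mb X}\varphi\bigl(d(p_{\omega'},\ell_\omega)/\delta\bigr),
\]
where $\varphi\ge0$ is a fixed bump function equal to $1$ on $[-2/5,2/5]$.

\begin{theorem}[{\cite[Theorem 1.9]{CPZ}}]\label{thm:cpz}
Given $\eps>0$ and $\alpha,\beta\in[1,2]$ with $\alpha+\beta>3$, there are $\eta,\delta_0>0$ such that, for $\delta<\delta_0$, every $(\delta,\alpha,\beta,\delta^{-\eta})$-set $\mb X$ has $I(\delta;\mb X)\ge\delta^{1+\eps}|\mb X|^2$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\in[1,2]$ with $\kappa:=(\alpha+\beta-3)/2>0$, and let $\delta\in(0,1]$. Every $(\delta,\alpha,\beta,C)$-Frostman probability measure $\mu$ on $\Omega$ satisfies
\[
(\mu\times\mu)\{(\omega,\omega'):|D(\omega,\omega')|<\delta\}\gtrsim_{\alpha,\beta}C^{-4/\kappa}\,\delta .
\]
\end{theorem}

In particular, Theorem~\ref{thm:cpz} holds with $\eta=\kappa\eps/5$, and for bounded $C$ there is no loss of $\delta^\eps$.

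\subsection{Prior work}
Polynomial lower bounds for incidences go back to Roth's two steps \cite{Roth}. An \emph{initial estimate} finds many incidences at a coarse scale, and an \emph{inductive step} carries them down to scale $\delta$. The second step uses the high-low inequality, found by Roth and independently by Guth, Solomon and Wang \cite{GSW}, and put in its present form in \cite{CPZ23}.

The difficulty in \cite{CPZ} is to find a rectangle and a scale at which both steps work. That paper passes to a uniform subset, records its covering numbers in a branching function of three variables, and takes limits. It then blows up the resulting Lipschitz function and treats several cases. The argument gives no value for $\eta$. Cohen's lecture notes \cite{Coh} give a later exposition of Theorem~\ref{thm:distance}, also built on rescaling and Roth's two steps. Maldague, Wang and Zakharov \cite[\S2.2]{MWZ} have a short proof of Theorem~\ref{thm:distance} with a weaker exponent.

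From \cite{CPZ} we keep the rectangles, their rescaling, the two-step outline, and the choice of an extremal rectangle in \S\ref{sec:families}. We quote none of its results. What we add is an initial estimate that holds for every measure and every scale (Proposition~\ref{prop:initial}), so that no good rectangle has to be found.

That estimate comes from a positive semidefinite kernel supported on incident pairs. This is in the spirit of Delsarte's method \cite{Del} and of the treatment of square differences by Kamae and Mend\`es France \cite{KM}. The one-variable inequality behind it, Lemma~\ref{lem:one}, is known in another form. It is formally equivalent to the case $d=1$, $\sigma+\tau=1$ of the operator inequality $|x|^\sigma|\nabla|^\tau+|\nabla|^\tau|x|^\sigma\ge0$ on $\R^d$. That inequality is due to Chen and Siedentop \cite{CS}, and extends one of Lieb \cite{Lieb}. We prove the lemma directly, by multiplying two classical positive kernels. We are not aware of an earlier use of it for incidences.

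\subsection{Paper outline}
The idea is explained in \S\ref{sec:sketch}, and the rescaling is set up in \S\ref{sec:space}. The two steps are carried out in \S\ref{sec:steps} and combined in \S\ref{sec:proofs}. Appendix~\ref{sec:highlow} proves the high-low inequality.

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|$ is at most a constant times $Y$. The constant may depend on the exponents, but never on $C$, $K$, the measure or the scales. We always write $\omega=(a,b,c)$ and $\omega'=(a',b',c')$, and abbreviate $D=D(\omega,\omega')$.

Let $e(x)=e^{2\pi ix}$ and $\wh F(\xi)=\int F(x)e(-x\xi)\,dx$. We use the tent function $\Lambda(x)=\max(1-|x|,0)$, for which $\wh\Lambda(\xi)=(\sin\pi\xi/\pi\xi)^2\ge0$. The normalized incidence count of a measure $\mu$ at scale $r$ is
\[
B(r;\mu)=\frac1r\iint\Lambda(D/r)\,d\mu(\omega)\,d\mu(\omega').
\]
Fix a smooth even probability density $\theta$ supported in $[-1/10,1/10]$. Then $\wh\theta\ge1/2$ on $[-1,1]$.

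\section{Proof sketch}\label{sec:sketch}

For $\alpha,\beta,\kappa$ as in Theorem~\ref{thm:main}, define $\sigma$ and $\tau$ by
\begin{equation}\label{eq:exponents}
\alpha=1+\sigma+\kappa,\qquad\beta=1+\tau+\kappa .
\end{equation}
Then $\sigma+\tau=1$. Also $\sigma-\tau=\alpha-\beta\in(-1,1)$, so $\sigma,\tau\in(0,1)$. We give the pair $(\omega,\omega')$ the weight
\[
W(\omega,\omega')=|a-a'|^{-\sigma}|c-c'|^{-\tau}.
\]

\medskip\noindent\textbf{Initial estimate.}
Expand the weighted incidence count at a scale $\rho$ as a Fourier integral in $D$. The frequencies near zero contribute $\gtrsim\rho$. Because $\sigma+\tau=1$, every other frequency turns out to contribute a nonnegative amount. So the weighted count is $\gtrsim\rho$, with no hypothesis on $\mu$.

\medskip\noindent\textbf{Inductive step.}
Consider the pairs with $|a-a'|\approx u$ and $|c-c'|\approx w$. We apply the high-low inequality inside $u\times uw\times w$ rectangles. It shows that their incidences at scale $\rho$ are accounted for by incidences at scale $\delta$, up to an error $C\rho^{1+\kappa}u^\sigma w^\tau$. The factor $u^\sigma w^\tau$ cancels the weight exactly. Summing over dyadic $u$ and $w$ gives
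\[
1\lesssim\rho^{-1}B(\delta;\mu)+C\rho^\kappa\log^2(1/\rho),
\]
and it only remains to choose $\rho$.

\section{The space of point-line pairs}\label{sec:space}

Expanding the definition of $D$ gives
\begin{equation}\label{eq:cocycle}
D(\omega_0,\omega')=D(\omega_0,\omega)+D(\omega,\omega')+(c-c_0)(a'-a).
\end{equation}
For $\mb R=\mb R_{u,w}(\omega_0)$, the affine bijection
\[
\psi_{\mb R}(\omega)=\Bigl(\frac{a-a_0}{u},\ \frac{D(\omega_0,\omega)}{uw},\ \frac{c-c_0}{w}\Bigr)
\]
maps $\mb R$ onto $\Omega$. Let $\mu^{\mb R}$ be the image of the restriction $\mu|_{\mb R}$ under $\psi_{\mb R}$. We do not normalize it, so its mass is $\mu(\mb R)$.

\begin{lemma}\label{lem:rescale}
We have $D(\psi_{\mb R}\omega,\psi_{\mb R}\omega')=D(\omega,\omega')/uw$. If $\mu$ is $(\delta,\alpha,\beta,C)$-Frostman, $u,w\le1$ and $uw\ge\delta$, then $\mu^{\mb R}$ is $(\delta/uw,\alpha,\beta,Cu^\alpha w^\beta)$-Frostman.
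\end{lemma}

\begin{proof}
The identity is \eqref{eq:cocycle} divided by $uw$. It shows that $\psi_{\mb R}^{-1}(\mb R_{u',w'}(\omega))=\mb R_{uu',ww'}(\psi_{\mb R}^{-1}\omega)$, which gives the second claim.
\end{proof}

It would make no difference to require \eqref{eq:frostman} only for centers in the support of $\mu$. Indeed, $\Omega$ is a union of $64$ cubes of side $1/2$, and each lies in $\mb R_{1,1}(\omega)$ for every point $\omega$ of that cube. Pulling back by $\psi_{\mb R}$, we get \eqref{eq:frostman} for all centers with constant $64C$.

The Frostman condition controls points and lines separately. Let $z=b-ca$ be the intercept of $\ell_\omega$, and let $S$ be an axis-parallel square of side $h\in[\delta,1]$ centered at $(x,y)$. For $\omega\in\Omega$, if $(a,b)\in S$ then $\omega\in\mb R_{h,1}(x,y,0)$, and if $(c,z)\in S$ then $\omega\in\mb R_{1,h}(0,y,x)$. Hence
\begin{equation}\label{eq:squares}
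\mu\{\omega:(a,b)\in S\}\le Ch^\alpha,\qquad\mu\{\omega:(c,z)\in S\}\le Ch^\beta.
\end{equation}

\section{The initial estimate and the inductive step}\label{sec:steps}

\subsection{A positive kernel}
Let $\sigma,\tau\in(0,1)$ with $\sigma+\tau=1$. We use the Fourier transform of the Riesz kernel (see \cite[Theorem 5.9]{LL}): there is $\gamma_\sigma>0$ such that
\begin{equation}\label{eq:riesz}
\int|\xi|^{-\sigma}\wh F(\xi)\,d\xi=\gamma_\sigma\int|v|^{-\tau}F(v)\,dv
\qquad\text{for all $F\in C_c^\infty(\R)$.}
\end{equation}
Exchanging $\sigma$ and $\tau$ and taking $\wh F=|\wh G|^2$ gives
\begin{equation}\label{eq:rieszpos}
\iint|y-y'|^{-\sigma}\,\overline{G(y)}G(y')\,dy\,dy'\ge0
\end{equation}
for $G\in C_c^\infty(\R)$. By uniform approximation, \eqref{eq:rieszpos} holds for every continuous $G$ of compact support.

\begin{lemma}\label{lem:one}
If $G:\R\to\mathbb C$ is continuous with compact support, then
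\[
\re\iint|y'|^{-\sigma}|y-y'|^{-\sigma}\,\overline{G(y)}G(y')\,dy\,dy'\ge0 .
\]
\end{lemma}

\begin{proof}
The integral converges absolutely. By symmetry, twice its real part is the integral of $\overline{G(y)}G(y')$ against the kernel
\begin{equation}\label{eq:split}
\frac{|y|^{-\sigma}+|y'|^{-\sigma}}{|y-y'|^\sigma}
=\frac1{|y|^\sigma|y'|^\sigma}
+\frac{|y|^\sigma+|y'|^\sigma-|y-y'|^\sigma}{|y|^\sigma\,|y'|^\sigma\,|y-y'|^\sigma}.
\end{equation}
The first term contributes $\bigl|\int|y|^{-\sigma}G(y)\,dy\bigr|^2\ge0$.

The numerator of the second term is a positive kernel, as in Schoenberg \cite{Sch}. To see this, note that by scaling $|y|^\sigma=\gamma\int(1-\cos2\pi\xi y)|\xi|^{-1-\sigma}d\xi$ for some $\gamma>0$. Therefore
\[
|y|^\sigma+|y'|^\sigma-|y-y'|^\sigma
=\gamma\int\overline{(1-e(\xi y))}\,(1-e(\xi y'))\,\frac{d\xi}{|\xi|^{1+\sigma}},
\]
the imaginary part of the integrand being odd in $\xi$. With absolute values inside, the right side is at most $|y|^\sigma+|y'|^\sigma$ by the AM--GM inequality, so Fubini's theorem applies. The second term of \eqref{eq:split} thus contributes
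\[
\gamma\int\Bigl(\iint|y-y'|^{-\sigma}\,\overline{G_\xi(y)}G_\xi(y')\,dy\,dy'\Bigr)\frac{d\xi}{|\xi|^{1+\sigma}},
\qquad G_\xi(y)=\frac{1-e(\xi y)}{|y|^\sigma}\,G(y).
\]
Each $G_\xi$ is continuous with compact support, so this is nonnegative by \eqref{eq:rieszpos}.
\end{proof}

\begin{prop}\label{prop:positive}
For every real $f\in C_c^\infty(\R^3)$ and every $\lambda\ne0$,
\[
Q_f(\lambda):=\iint\cos(2\pi\lambda D)\,W(\omega,\omega')\,f(\omega)f(\omega')\,d\omega\,d\omega'\ge0 .
\]
\end{prop}

\begin{proof}
Write $\ell_\omega(x)=b+c(x-a)$ for the height of $\ell_\omega$ over $x$, and put
\[
H(x,a)=\iint f(a,b,c)\,e(\lambda\ell_\omega(x))\,db\,dc .
\]
This function is smooth and vanishes for large $|a|$. Integration by parts in $c$ shows that it decays rapidly in $x$, uniformly in $a$. Hence
\[
T=\iiint|x-a'|^{-\sigma}|a-a'|^{-\sigma}\,\overline{H(x,a)}H(x,a')\,da\,da'\,dx
\]
converges absolutely. Applying Lemma~\ref{lem:one} to $G(y)=H(x,x+y)$ for each $x$ gives $\re T\ge0$.

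Now fix $a,a'$ and integrate in $x$ first. We have
\[
\ell_{\omega'}(x)-\ell_\omega(x)=D-(c-c')(x-a').
\]
Substituting $c=c'+v$, we get $\overline{H(x,a)}H(x,a')=\wh F(\lambda(x-a'))$, where
\[
F(v)=\iiint e(\lambda D)f(\omega)f(\omega')\big|_{c=c'+v}\,db\,db'\,dc'
\]
is smooth with compact support. By \eqref{eq:riesz},
\[
\int|x-a'|^{-\sigma}\wh F(\lambda(x-a'))\,dx=\gamma_\sigma|\lambda|^{-\tau}\int|v|^{-\tau}F(v)\,dv .
\]
Multiplying by $|a-a'|^{-\sigma}$ and integrating in $a,a'$ gives
\[
T=\gamma_\sigma|\lambda|^{-\tau}\iint e(\lambda D)\,W(\omega,\omega')f(\omega)f(\omega')\,d\omega\,d\omega' .
\]
Take real parts.
\end{proof}

\subsection{Initial estimate}

\begin{prop}\label{prop:initial}
For every probability measure $\mu$ on $\Omega$ and every $\rho\in(0,1]$,
\[
\iint_{|D|\le\rho}\frac{d\mu(\omega)\,d\mu(\omega')}{(|a-a'|+\rho)^\sigma\,(|c-c'|+\rho)^\tau}\gtrsim\rho .
\]
\end{prop}

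\begin{proof}
Put $r=\rho/10$. Let $f$ be the convolution of $\mu$ with $\rho^{-3}\theta(a/\rho)\theta(b/\rho)\theta(c/\rho)$. It is a smooth probability density supported in $[-1.1,1.1]^3$, where $|D|\le5$ and $W\ge1/3$. So $Q_f(\lambda)\ge1/6$ for $|\lambda|\le1/30$. By Fourier inversion, Proposition~\ref{prop:positive} and $\wh\Lambda\ge0$,
\begin{equation}\label{eq:smooth}
\frac1r\iint\Lambda(D/r)\,W(\omega,\omega')f(\omega)f(\omega')\,d\omega\,d\omega'
=\int\wh\Lambda(r\lambda)Q_f(\lambda)\,d\lambda\gtrsim1 .
\end{equation}

It remains to undo the smoothing. The double integral in \eqref{eq:smooth} is the expectation of $\Lambda(D/r)W$ when $(\omega,\omega')$ is drawn from $\mu\times\mu$ and each of its six coordinates is then shifted independently. Each shift has size at most $r$ and density $O(1/\rho)$. The shifts change $D$ by at most $7r$, so only pairs with $|D|\le\rho$ contribute.

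For a fixed pair, the average of $|a-a'|^{-\sigma}$ over the shifts is $\lesssim(|a-a'|+\rho)^{-\sigma}$. This is clear if $|a-a'|\ge\rho$, and otherwise it follows from $\rho^{-1}\int_{-2\rho}^{2\rho}|y|^{-\sigma}dy\lesssim\rho^{-\sigma}$. The same holds for $|c-c'|^{-\tau}$. The two averages are independent, and the proposition follows.
\end{proof}

\subsection{Inductive step}
From now on $\alpha,\beta,\kappa$ are as in Theorem~\ref{thm:main}, and $\sigma,\tau$ are given by \eqref{eq:exponents}. We need the following form of the high-low inequality, which is proved in Appendix~\ref{sec:highlow}.

\begin{prop}\label{prop:highlow}
If $\mu$ is $(\delta,\alpha,\beta,C)$-Frostman and $\delta\le r\le1$, then
\[
|B(r;\mu)-B(\delta;\mu)|\lesssim Cr^\kappa\mu(\Omega).
\]
\end{prop}

We apply it to all rectangles of a given shape and average.

\begin{prop}\label{prop:local}
Let $\mu$ be a $(\delta,\alpha,\beta,C)$-Frostman probability measure. Let $\rho\ge\delta^{1/2}$ and $u,w\in[\rho,1/2]$, and put
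\[
N(u,w)=(\mu\times\mu)\{(\omega,\omega'):\ |a-a'|\le u,\ \ |c-c'|\le w,\ \ |D|\le\rho\}.
\]
Then $\rho^{-1}N(u,w)\lesssim B(\delta;\mu)+C\rho^\kappa u^\sigma w^\tau$.
\end{prop}

\begin{proof}
Note that $uw\ge\rho^2\ge\delta$. Suppose first that $uw\le\rho$. For fixed $\omega$, the $\omega'$ counted by $N(u,w)$ lie in at most $2\rho/uw$ translates of $\mb R_{u,w}(\omega)$ in the $b$ direction. By \eqref{eq:frostman} and \eqref{eq:exponents},
\[
\rho^{-1}N(u,w)\le2Cu^{\alpha-1}w^{\beta-1}=2C(uw)^\kappa u^\sigma w^\tau\le2C\rho^\kappa u^\sigma w^\tau .
\]

Now suppose that $uw>\rho$, and let $\mb R=\mb R_{2u,2w}(\omega_0)$. By Lemma~\ref{lem:rescale}, we have $B(r;\mu|_{\mb R})=(4uw)^{-1}B(r/4uw;\mu^{\mb R})$ for all $r>0$, and $\mu^{\mb R}$ is $(\delta/4uw,\alpha,\beta,16Cu^\alpha w^\beta)$-Frostman. Proposition~\ref{prop:highlow} for $\mu^{\mb R}$ gives
\begin{equation}\label{eq:inrect}
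B(2\rho;\mu|_{\mb R})-B(\delta;\mu|_{\mb R})
\lesssim\frac{Cu^\alpha w^\beta}{uw}\Bigl(\frac{\rho}{uw}\Bigr)^\kappa\mu(\mb R)
=C\rho^\kappa u^\sigma w^\tau\mu(\mb R).
\end{equation}

We integrate \eqref{eq:inrect} over $\omega_0\in\R^3$ with respect to Lebesgue measure. For fixed $\omega$, the set $\{\omega_0:\omega\in\mb R_{u,w}(\omega_0)\}$ has volume $8u^2w^2$, as one sees by choosing $a_0$ and $c_0$ before $b_0$. The same formula with $2u,2w$ in place of $u,w$ gives
\[
\int\mu(\mb R)\,d\omega_0=128u^2w^2,\qquad
\int B(\delta;\mu|_{\mb R})\,d\omega_0\le128u^2w^2B(\delta;\mu).
\]
Let $(\omega,\omega')$ be counted by $N(u,w)$, and let $\omega\in\mb R_{u,w}(\omega_0)$. By \eqref{eq:cocycle}, $|D(\omega_0,\omega')|\le uw+\rho+uw\le4uw$, so both $\omega$ and $\omega'$ lie in $\mb R$. Also $\Lambda(D/2\rho)\ge1/2$. Hence
\[
\int B(2\rho;\mu|_{\mb R})\,d\omega_0\ge8u^2w^2\cdot\frac{N(u,w)}{4\rho}.
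\]
Dividing the integral of \eqref{eq:inrect} by $u^2w^2$ finishes the proof.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Some cube of side $1/2$ has $\mu$-measure at least $1/64$. Restricting $\mu$ to it and normalizing costs only constant factors in the hypothesis and the conclusion. So we may assume that $|a-a'|\le1/2$ and $|c-c'|\le1/2$ on the support of $\mu\times\mu$.

Recall that $C\ge1$. Put $\rho=\rho_0C^{-2/\kappa}$, where $\rho_0\in(0,1/2]$ will be chosen small in terms of $\alpha$ and $\beta$. It suffices to show that
\begin{equation}\label{eq:goal}
(\mu\times\mu)\{|D|<\delta\}\gtrsim\rho^2\delta .
\end{equation}

Suppose that $\delta>\rho^2$. Partition $[-1,1]^2$ into $O(\delta^{-2})$ squares of side at most $\delta/3$. If $p_\omega$ and $p_{\omega'}$ lie in the same square, then $|D|<\delta$. By Cauchy--Schwarz such pairs have measure $\gtrsim\delta^2>\rho^2\delta$, which is \eqref{eq:goal}.

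Suppose that $\delta\le\rho^2$, and let $u,w$ run over the powers of $2$ in $[\rho,1/2]$. Assign to each pair $(\omega,\omega')$ the least such $u\ge|a-a'|$ and the least such $w\ge|c-c'|$. Then $u\le2(|a-a'|+\rho)$ and $w\le2(|c-c'|+\rho)$. Propositions~\ref{prop:initial} and~\ref{prop:local} give
\[
1\lesssim\sum_{u,w}u^{-\sigma}w^{-\tau}\,\frac{N(u,w)}{\rho}
\lesssim\sum_{u,w}\bigl(u^{-\sigma}w^{-\tau}B(\delta;\mu)+C\rho^\kappa\bigr)
\lesssim\rho^{-1}B(\delta;\mu)+C\rho^\kappa\log^2(1/\rho).
\]
The last term equals $\rho_0^{\kappa/2}\rho^{\kappa/2}\log^2(1/\rho)$, which is $O(\rho_0^{\kappa/2})$. For small $\rho_0$ it is absorbed by the left side, and so $B(\delta;\mu)\gtrsim\rho$. Since $(\mu\times\mu)\{|D|<\delta\}\ge\delta B(\delta;\mu)$, we obtain \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:cpz}}
Let $\eta=\kappa\eps/5$, and let $\mu$ be the uniform probability measure on $\mb X$. If $u,w\le1$ and $\delta/3\le uw<\delta$, we can enlarge $u$ and $w$ within $(0,1]$ until $uw=\delta$. This multiplies $u^\alpha w^\beta$ by at most $9$. So $\mu$ is $(\delta/3,\alpha,\beta,9\delta^{-\eta})$-Frostman.

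Each pair with $|D|<\delta/3$ contributes $1$ to $I(\delta;\mb X)$. Theorem~\ref{thm:main} therefore gives
\[
I(\delta;\mb X)\gtrsim\delta^{1+4\eta/\kappa}|\mb X|^2=\delta^{1+4\eps/5}|\mb X|^2,
\]
and the theorem follows once $\delta$ is small enough. \qed

\subsection{Proof of Theorem~\ref{thm:families}}\label{sec:families}
The hypothesis for $s=1$ implies the hypothesis for every smaller $s$, so we may assume $s<1$. We may also assume $\eps<(1-s)/2$. Put
\[
\alpha=\frac{3-s}2+\eps,\qquad\beta=\alpha+s .
\]
Then $1<\alpha\le\beta<2$ and $\alpha+\beta>3$.

After exchanging the coordinate axes if necessary and discarding at most half of the indices, at least half of the lines in each $\mc L_j$ have slope in $[-1,1]$. Let $\mu_j$ be the uniform probability measure on the corresponding pairs $(p_j,\ell)\in\Omega$, and let $\mu=\sum_j\mu_j$. By hypothesis,
\begin{equation}\label{eq:directions}
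\mu_j(\mb R_{u,w}(\omega_0))\lesssim Kw^s\qquad\text{for $w\in[\delta,1]$.}
\end{equation}

Let $M$ be the least constant for which $\mu$ is $(\delta,\alpha,\beta,M)$-Frostman. Then $n=\mu(\Omega)\le M$. Choose $\mb R=\mb R_{u,w}(\omega_0)$ with $u,w\le1$, $uw\ge\delta$ and $\mu(\mb R)\ge\frac12Mu^\alpha w^\beta$. Put $\delta'=\delta/uw$. By Lemma~\ref{lem:rescale}, $\nu=\mu^{\mb R}/\mu(\mb R)$ is a $(\delta',\alpha,\beta,2)$-Frostman probability measure.

Let $m_j=\mu_j(\mb R)/\mu(\mb R)$, so that $\sum_jm_j=1$. A pair with $|D|<\delta'$ after rescaling had $|D|<\delta$ before, so its two members have the same index $j$. Theorem~\ref{thm:main} for $\nu$ gives
\[
\delta'\lesssim\sum_jm_j^2\le\max_jm_j .
\]
On the other hand, the first two coordinates of $\psi_{\mb R}(\omega)$ depend only on $p_\omega$. So the pairs of index $j$ still share one point after rescaling, and \eqref{eq:squares} gives $m_j\le2(\delta')^\alpha$. As $\alpha>1$, these two bounds force $\delta'\gtrsim1$, and hence $m_j\gtrsim1$ for some $j$.

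Since $w\ge\delta$, \eqref{eq:directions} now gives $\mu(\mb R)\lesssim\mu_j(\mb R)\lesssim Kw^s$. Therefore
\[
n\le M\lesssim Ku^{-\alpha}w^{s-\beta}=K(uw)^{-\alpha}\le K\delta^{-\alpha}.
\]
This is the required bound. \qed

\appendix

\section{Proof of the high-low inequality}\label{sec:highlow}

We prove Proposition~\ref{prop:highlow}, separating the point variables from the line variables as in the double large sieve of Bombieri and Iwaniec \cite{BI}. Write $m=\mu(\Omega)\le C$ and
\[
q(\lambda)=\iint e(\lambda D)\,d\mu(\omega)\,d\mu(\omega'),
\qquad\text{so that}\qquad
B(r;\mu)=\int\wh\Lambda(r\lambda)q(\lambda)\,d\lambda .
\]
Let $L\ge1$ and $h=\max(1/L,\delta)$. We claim that
\begin{equation}\label{eq:block}
\int_{L\le|\lambda|\le2L}|q(\lambda)|\,d\lambda\lesssim CmL^{3/2}h^{(\alpha+\beta)/2}.
\end{equation}

Let $k(x)=(1+L|x|)^{-2}$, and recall that $z=b-ca$. Summing \eqref{eq:squares} over a grid of squares of side $1/L\le h$ gives
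\begin{equation}\label{eq:energy}
\begin{aligned}
\iint k(a-a')k(b-b')\,d\mu\,d\mu&\lesssim Cmh^\alpha,\\
\iint k(c-c')k(z-z')\,d\mu\,d\mu&\lesssim Cmh^\beta .
\end{aligned}
\end{equation}
We have $D=b'-ca'-z$ and $\int\theta(\xi-\lambda c)e(-\xi a')\,d\xi=\wh\theta(a')e(-\lambda ca')$. Hence $q(\lambda)=\int U(\xi,\lambda)V(\xi,\lambda)\,d\xi$, where
\[
U(\xi,\lambda)=\int\frac{e(\lambda b-\xi a)}{\wh\theta(a)}\,d\mu(\omega),\qquad
V(\xi,\lambda)=\int\theta(\xi-\lambda c)\,e(-\lambda z)\,d\mu(\omega).
\]
If $|\lambda|\le2L$, then $V$ vanishes for $|\xi|>3L$. Fix a smooth $\chi\ge0$ that is supported in $\{1/2\le|v|\le3\}$ and equals $1$ on $\{1\le|v|\le2\}$. By Cauchy--Schwarz, the square of the left side of \eqref{eq:block} is at most
\[
4\iint\Lambda\Bigl(\frac{\xi}{6L}\Bigr)\Lambda\Bigl(\frac{\lambda}{6L}\Bigr)|U|^2\,d\xi\,d\lambda
\ \cdot\iint\chi\Bigl(\frac{\lambda}{L}\Bigr)|V|^2\,d\xi\,d\lambda .
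\]

Expand $|U|^2$, and use $\wh\Lambda(6Lx)\lesssim k(x)$ and $\wh\theta\ge1/2$ on $[-1,1]$. By \eqref{eq:energy}, the first integral is $\lesssim CmL^2h^\alpha$.

Expanding $|V|^2$ and substituting $\lambda=Lv$, the second integral becomes $L\iint J\,d\mu\,d\mu$, where
\[
J=\int\chi(v)\,(\theta*\theta)\bigl(vL(c-c')\bigr)\,e\bigl(vL(z'-z)\bigr)\,dv .
\]
Since $|v|\ge1/2$ on the support of $\chi$, we have $J=0$ unless $L|c-c'|\le1$. In that case two integrations by parts give $|J|\lesssim k(z-z')$. Thus $|J|\lesssim k(c-c')k(z-z')$ always, and by \eqref{eq:energy} the second integral is $\lesssim CmLh^\beta$. This proves \eqref{eq:block}.

The right side of \eqref{eq:block} equals $CmL^{-\kappa}$ for $L\le1/\delta$, and $Cm\delta^\kappa(\delta L)^{3/2}$ for $L>1/\delta$. For $\delta\le r$ we have
\[
|\wh\Lambda(r\lambda)-\wh\Lambda(\delta\lambda)|\lesssim\min\{(r\lambda)^2,\ 1,\ (\delta\lambda)^{-2}\}.
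\]
Use $|q|\le m^2\le Cm$ for $|\lambda|\le1$, and sum \eqref{eq:block} over $L=1,2,4,\dots$. Since $0<\kappa\le1/2$, we obtain
\begin{align*}
|B(r;\mu)-B(\delta;\mu)|
&\lesssim Cm\Bigl(r^2+\sum_{L\le1/r}r^2L^{2-\kappa}+\sum_{L>1/r}L^{-\kappa}+\sum_{L>1/\delta}\delta^\kappa(\delta L)^{-1/2}\Bigr)\\
&\lesssim Cmr^\kappa .
\end{align*}
This proves Proposition~\ref{prop:highlow}. \qed

\end{document}
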